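# Loglognormal tails for flat-top solitary waves without the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic-quintic nonlinear Schrödinger equation (CQNLSE) with white-noise disorder in the cubic gain. Adiabatic perturbation theory predicts loglognormal statistics for the amplitude $\eta$ near its maximum value $\eta_m$. We prove two results for the full equation at long propagation distances. First, for an arbitrary input pulse and any bounded disorder strength, the tail of $\eta$ obeys a loglognormal upper bound with the adiabatic coefficient. Second, for weak disorder and a solitary wave input, we obtain a matching lower bound. This determines the large deviation rate at every amplitude, uniformly over an explicit range that extends into the flat-top regime. Conditioned on such a deviation, the pulse stays close to a solitary wave throughout the propagation. The main tool is an exact virial identity in the mass coordinate. It shows that no solution of given mass has a larger time-averaged squared gain rate than the solitary wave.

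## I. Introduction

When a focusing cubic nonlinearity competes with a defocusing quintic one, the height of a solitary wave saturates. Additional mass then widens the pulse, and its amplitude $\eta$ approaches a limit $\eta_m$ exponentially fast in the mass. Random gain changes the mass multiplicatively, so it produces unusual amplitude statistics near $\eta_m$.

Peleg, Dohnal, and Chung [1] found a loglognormal law for $\eta$ with disorder in the linear gain of the CQNLSE. Peleg, Chung, Dohnal, and Nguyen [2] extended it to disorder in the cubic gain and to the derivative CQNLSE. Chung [3] observed it numerically in the extended Korteweg–de Vries (KdV) equation. The derivations in Refs. [1,2] replace the field by a solitary wave in the mass balance, and they are supported by Monte Carlo simulations.

For linear gain the mass balance is a closed equation. For cubic gain it is not, because the gain rate depends on the shape of the pulse. White noise drives every internal mode and emits radiation. Moreover, a resonant fluctuation of the disorder that strongly distorts the pulse has an action of the same order as the slow fluctuation that amplifies it. The tail could therefore be dominated by realizations far from any solitary wave, and a perturbative calculation cannot exclude this.

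Related work concerns other models. Falkovich et al. [4] calculated soliton tails for the cubic equation with additive noise by a saddle-point method. Debussche and Gautier [5] proved upper and lower bounds on such tails at a fixed distance. For KdV solitons with linear multiplicative noise, de Bouard and Debussche [6], Westdorp and Hupkes [7], and Holmer and Zhang [8] justified modulation equations while the solution stays near a soliton whose amplitude lies in a fixed compact range. We know of no rigorous result on the amplitude tail for the model of Ref. [2].

In this paper we prove that the exponent predicted in Ref. [2] is exact for the full equation in the limit of weak disorder and long distance. We also obtain two results that lie outside the adiabatic method: an upper bound for all input pulses and all bounded disorder strengths, and a description of the field conditioned on a rare amplitude.

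Section II presents the model and the theorems, and Sec. III derives the virial identity. Sections IV and V prove the upper and lower bounds. The mechanism and the limits of the results are discussed in Sec. VI, and Sec. VII concludes. Two appendixes contain the supporting estimates.

## II. CQNLSE with disorder in the cubic gain

The model is

$$i\psi_z+\psi_{tt}+2|\psi|^2\psi-\varepsilon_q|\psi|^4\psi=i\epsilon\,\xi(z)|\psi|^2\psi ,\qquad 0\le z\le z_f. \tag{1}$$

Here $\varepsilon_q>0$, and $\xi$ is Gaussian white noise with $\langle\xi(z)\xi(z')\rangle=D\delta(z-z')$, taken in Stratonovich's interpretation. Set

$$\eta_m=(4\varepsilon_q/3)^{-1/2},\qquad Z=\eta_m^2z_f,\qquad s^2=16D\epsilon^2\eta_m^4z_f .$$

Thus $Z$ is the distance in units of the nonlinear length, and $s^2$ is the accumulated disorder strength. Write $\psi=\sqrt2\,\eta_m u(\eta_mt,\tau)$ with $\tau=z/z_f$, and keep the name $t$ for the rescaled time. With $\rho=|u|^2$ and a standard Brownian motion $W$,

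$$du=iZ\,(u_{tt}+4\rho u-3\rho^2u)\,d\tau+\tfrac s2\,\rho u\circ dW,\qquad 0\le\tau\le1. \tag{2}$$

For $u(0)\in H^3$ there is a unique solution up to a possible explosion time (Appendix A). We do not assume global existence.

The solitary wave of mass $M=\int\rho\,dt$ has the intensity

$$\rho_M(t)=\frac{a^2}{1+\sqrt{1-a^2}\cosh 2at},\qquad a=\frac{\eta}{\eta_m}=\tanh M. \tag{3}$$

For a general field we **define** the amplitude by $\eta=\eta_m\tanh M$. Let $M_0$ be the input mass, and put

$$N(M)=M-\tanh M,\qquad \Phi(M)=\int_{M_0}^{M}\frac{dM'}{N(M')}. \tag{4}$$

The adiabatic result of Ref. [2] is $\Phi(M(\tau))=sW(\tau)$. With $\delta\eta=\eta_m-\eta$, we have $\Phi=\ln\ln(\eta_m/\delta\eta)+c_0+o(1)$ as $\delta\eta\to0$, where $c_0=\lim_{M\to\infty}[\Phi(M)-\ln 2M]$.

In both theorems $\alpha\in(0,3/2)$ is fixed, $\beta>0$ is a small absolute constant, and $\lambda=1+Z^{-\beta}$. Let $B_X$ be the event that, at some $\tau\le1$, the solution explodes or $|\Phi(M)|$ reaches $X$.

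**Theorem 1 (arbitrary pulses).** *Fix a nonzero $u(0)\in H^3$ and $s_1>0$. For all sufficiently large $Z$, all $0<s\le s_1$, and all $0<X\le\alpha\ln\ln Z$,*

$$P(B_X)\le2\exp\left[-\frac{(X-\lambda s^2)_+^2}{2\lambda s^2}\right]+Z^{-1/s^2}. \tag{5}$$

The distance from the solitary waves will be measured by the excess energy

$$\Delta=E+N(M),\qquad E=\int(|u_t|^2-2\rho^2+\rho^3)\,dt .$$

We show in Sec. III that $\Delta\ge0$, with equality only for solitary waves at rest. Let $A_x$ be the event that the solution exists on $[0,1]$ and that $\Phi(M(1))\ge x$ if $x\ge0$, or $\Phi(M(1))\le x$ if $x<0$.

**Theorem 2 (exact rate).** *Let $u(0)=\sqrt{\rho_{M_0}}$, fix $x_0>0$, and put $\nu=s+Z^{-\beta}$. There are constants $c,C>0$ such that the following holds whenever $\nu$ is sufficiently small and*

$$x\ge-x_0,\qquad |x|\le\min\{c\ln(1/s),\ \alpha\ln\ln Z\}.$$

*(i) The tail probability satisfies*

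$$\left|s^2\ln P(A_x)+\tfrac12x^2\right|\le\nu^{2/5}. \tag{6}$$

*(ii) Conditioned on $A_x$, with probability at least $1-\exp(-\nu^{1/3}/s^2)$, we have for all $\tau\le1$*

$$|\Phi(M(\tau))-x\tau|\le\nu^{1/10},\qquad \Delta\le\nu^{1/4},\qquad \inf_{t_0}\sup_t|\rho(t)-\rho_M(t-t_0)|\le C\nu^{1/16}.$$

In particular, every fixed amplitude in $(0,\eta_m)$ has the large deviation rate $\Phi^2/2$ as $s\to0$ and $Z\to\infty$, with no relation required between $s$ and $Z$. If also $\delta\eta\to0$ within the stated range, Eq. (6) becomes

$$\ln P\big(\eta(z_f)\ge\eta_m-\delta\eta\big)=-\frac{[\ln\ln(\eta_m/\delta\eta)+c_0+o(1)]^2}{32D\epsilon^2\eta_m^4z_f}. \tag{7}$$

This is the loglognormal law, with the coefficient predicted in Ref. [2]. The range includes all small $\delta\eta$ with $\ln(\eta_m/\delta\eta)\le\min\{s^{-c/2},(\ln Z)^{5/4}\}$ if we take $\alpha>5/4$. Part (ii) shows that the amplitude defined by the mass is indeed that of a flat-top pulse.

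## III. The mass coordinate and a virial identity

### A. Energy

Let $j=\operatorname{Im}(\bar uu_t)$, and introduce

$$m(t)=\int_{-\infty}^t\rho\,dt'-\frac M2,\qquad I=(-M/2,M/2).$$

This is the Lagrangian coordinate familiar from capillary fluids [9]. It carries $\rho\,dt$ to Lebesgue measure on $I$. Since $\rho$ vanishes wherever $m$ is constant, $\rho$ is a function of $m$. Denote $m$-derivatives by primes. We have $\rho_t=0$ almost everywhere on $\{\rho=0\}$, and $\int\rho_t^2/\rho\,dt\le4\int|u_t|^2dt$. Hence $\rho\in H^1_0(I)$ and $\rho'=\rho_t/\rho$.

Define

$$\langle f,g\rangle=\int_I\left(fg+\tfrac14f'g'\right)dm,\qquad \|f\|^2=\langle f,f\rangle,\qquad L=1-\tfrac14\partial_m^2 .$$

For $f\in H_0^1(I)$ we have $\|f\|_\infty^2\le\int|ff'|\,dm\le\|f\|^2$.

The solution of $L\varphi=1$ that vanishes at the ends of $I$ is

$$\varphi(m)=1-\frac{\cosh2m}{\cosh M}. \tag{8}$$

It satisfies $\langle\varphi,g\rangle=\int g\,dm$ for $g\in H^1_0(I)$, and $\|\varphi\|^2=\int\varphi\,dm=N$. The solution of $m_t=\varphi(m)$ with $m(0)=0$ is $\tanh m=\tanh(M/2)\tanh at$, which gives Eq. (3). So $\varphi$ is the solitary wave in the mass coordinate.

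The identity $\rho|u_t|^2=j^2+\rho_t^2/4$ gives $E=\int j^2/\rho\,dt+\|\rho\|^2-2\int\rho\,dm$. The energy is thus quadratic in $\rho$. Completing the square yields

$$\Delta=\int\frac{j^2}{\rho}\,dt+\|\sigma\|^2,\qquad \sigma=\rho-\varphi. \tag{9}$$

### B. Virial identity

For a functional $G(u)$, let $\mathcal HG$ be its derivative along $\dot u=i(u_{tt}+4\rho u-3\rho^2u)$. Let $\Gamma G$ be its derivative along the gain flow $\dot u=\rho u/2$. Itô's formula for Eq. (2) reads

$$dG=\left(Z\,\mathcal HG+\tfrac12s^2\,\Gamma^2G\right)d\tau+s\,\Gamma G\,dW. \tag{10}$$

We have $\mathcal HM=\mathcal HE=0$ and $\Gamma\rho=\rho^2$. Since $dN/dM=a^2$,

$$\Gamma\Phi=h:=\frac1N\int\rho\,dm,\qquad \Gamma^2\Phi=\frac2N\int\rho^2dm-a^2h^2. \tag{11}$$

Thus $h$ is the gain rate relative to that of the solitary wave with the same mass.

**Lemma 1.** *Let $\omega(m)$ be a smooth weight, which may also depend on $M$. Then $V=\int\omega(m(t))\,j\,dt$ satisfies*

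$$\mathcal HV=2\langle\rho,\omega'\rho^2\rangle-2\int\omega'\rho^2dm=2\langle\sigma,\omega'\rho^2\rangle. \tag{12}$$

*Proof.* The local conservation laws are

$$\mathcal Hm=-2j,\qquad \mathcal Hj=-\partial_t\left(2|u_t|^2-\tfrac12\rho_{tt}+2\rho^3-2\rho^2\right).$$

We use $m_t=\rho$ and integrate by parts twice:

$$\begin{aligned}\mathcal HV&=\int\omega'\left[2\rho|u_t|^2-2j^2-\tfrac12\rho\rho_{tt}+2\rho^3(\rho-1)\right]dt\\&=\int\left[\omega'\rho_t^2+\tfrac12\omega''\rho^2\rho_t+2\omega'\rho^3(\rho-1)\right]dt .\end{aligned}$$

In the mass coordinate the last line equals $\int[\tfrac12\rho'(\omega'\rho^2)'+2(\rho-1)\omega'\rho^2]\,dm$. ∎

The choice $\omega=m$ gives the one-dimensional interaction Morawetz identity of Planchon and Vega [10] and of Colliander, Grillakis, and Tzirakis [11]. We need a weight for which the resulting inequality is saturated by the solitary wave. For $0<\mu<1$ set

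$$\varphi_\mu=\mu+(1-\mu)\varphi,\qquad N_\mu=\int\varphi_\mu\,dm=N+\mu a,\qquad \omega=\int_0^m\frac{dm'}{\varphi_\mu},\qquad y=\frac{\rho}{\varphi_\mu}. \tag{13}$$

Then $\mu\le\varphi_\mu\le1$, $|\varphi_\mu'|\le2$, and $L\varphi_\mu=1$. If $g$ vanishes at the ends of $I$, an integration by parts gives

$$\langle\varphi_\mu f,\varphi_\mu g\rangle=\int\left(\varphi_\mu fg+\tfrac14\varphi_\mu^2f'g'\right)dm .$$

By Eq. (12), $\mathcal HV=2\langle\varphi_\mu(y-1),\varphi_\mu y^2\rangle$. Since $2y^2(y-1)=y^2-1+(y-1)^2(2y+1)$, we obtain the exact identity

$$\mathcal HV=NR-N_\mu+\mathcal D, \tag{14}$$

where

$$R=\frac1N\int\varphi_\mu y^2dm,\qquad \mathcal D=\int\left[\varphi_\mu(y-1)^2(2y+1)+\varphi_\mu^2\,y\,y'^2\right]dm\ge0 .$$

These two quantities control everything needed below:

$$h^2\le\frac{N_\mu}{N}R,\qquad \frac1N\int\rho^2dm\le R,\qquad \|\rho\|_\infty^3\le C(\mathcal D+N_\mu). \tag{15}$$

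The first bound is the Cauchy–Schwarz inequality, and the second uses $\varphi_\mu\le1$. For the third,

$$\|\rho\|_\infty^3\le\|\rho^{3/2}\|^2=\int\left(\rho^3+\tfrac9{16}\rho\rho'^2\right)dm\le C\int\left(\varphi_\mu y^3+\varphi_\mu^2yy'^2\right)dm,$$

and $y^3\le C[(y-1)^2(2y+1)+1]$ for $y\ge0$.

## IV. Upper bound for arbitrary pulses

We use the exponential inequality for a continuous local martingale $Y$ with $Y(0)=0$ [12]. The probability that $Y$ reaches a level $\ell>0$ while its quadratic variation is at most $v$ satisfies

$$P\le\exp(-\ell^2/2v). \tag{16}$$

Put $F=E+2M$, so that $F\ge\|u\|_{H^1}^2$. Let $T$ be the first $\tau\le1$ at which $|\Phi|=X$ or $F=Z^{2\beta}$, with $T=1$ if there is none. The solution exists on $[0,T]$.

**Proposition 1.** *Under the assumptions of Theorem 1, there is an event $\mathcal G$ with $P(\mathcal G^c)\le Z^{-1/s^2}$ on which*

$$\sup_{\tau\le T}F<Z^{2\beta},\qquad \int_0^Th^2d\tau\le\lambda,\qquad \sup_{\tau\le T}\left|\Phi-s\int_0^\tau h\,dW\right|\le\lambda s^2. \tag{17}$$

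*Proof.* The inequalities $N\le M$ and $N\le M^3/3$ give, for $\tau\le T$,

$$M\le M_0e^X\le M_0(\ln Z)^\alpha,\qquad M^{-2}\le M_0^{-2}+X .$$

Take the weight (13) with $\mu=Z^{-2\beta}$. Then $N_\mu/N=1+\mu a/N\le1+C(1+X)Z^{-2\beta}$.

Let $U=V/N$. By Appendix A, $|U|$, $|\Gamma U|$, and $|\Gamma^2U|$ are at most $Z^{1/4}$ on $[0,T]$. By Eq. (16), the event

$$\mathcal G_1=\left\{\left|s\int_0^T\Gamma U\,dW\right|\le Z^{1/2}\right\}$$

fails with probability at most $2\exp(-Z^{1/2}/2s^2)$. We apply Eq. (10) to $U$, insert Eq. (14), and divide by $Z$. On $\mathcal G_1$ this gives

$$\int_0^T\left(R+\frac{\mathcal D}{N}\right)d\tau\le1+C(1+X)Z^{-2\beta}+CZ^{-1/2}. \tag{18}$$

For large $Z$, Eqs. (15) and (18) show that $\int_0^Th^2d\tau\le\lambda$ and $\int_0^TR\,d\tau\le\lambda$. By Eq. (11), $-h^2\le\Gamma^2\Phi\le2R$. The last two assertions of Eq. (17) follow.

It remains to control $F$. Equations (15) and (18) give $\int_0^T\|\rho\|_\infty^3d\tau\le C(\ln Z)^\alpha$. By Hölder's inequality,

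$$\int_0^T\|\rho\|_\infty^2\,d\tau\le C(\ln Z)^{2\alpha/3}\quad\text{on }\mathcal G_1 .$$

We have $\mathcal HF=0$, and Appendix A gives $|\Gamma F|\le C\|\rho\|_\infty F$ and $|\Gamma^2F|\le C\|\rho\|_\infty^2F$. So on $\mathcal G_1$ the accumulated drift and the quadratic variation of $\ln F$ are both at most $Cs^2(\ln Z)^{2\alpha/3}$.

Since $2\alpha/3<1$, $F$ can reach $Z^{2\beta}$ only if the martingale part of $\ln F$ reaches $\beta\ln Z$. By Eq. (16), the probability that this happens on $\mathcal G_1$ is at most $\exp[-(\ln Z)^{2-2\alpha/3}/Cs^2]$. Let $\mathcal G$ be $\mathcal G_1$ with this event removed. Because $2-2\alpha/3>1$ and $s\le s_1$, the two exceptional probabilities sum to at most $Z^{-1/s^2}$ for large $Z$. ∎

*Proof of Theorem 1.* On $\mathcal G\cap B_X$ we have $|\Phi(M(T))|=X$. By Eq. (17), the martingale $s\int h\,dW$ then has modulus at least $X-\lambda s^2$ at $T$, while its quadratic variation is at most $\lambda s^2$. Equation (16), applied to both signs, gives Eq. (5). ∎

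## V. Lower bound and the shape of the pulse

We now take a solitary wave input and tilt the disorder so that the required deviation becomes typical.

### A. Stability under tilted disorder

The difficulty is that $\Gamma\Delta$ contains a term linear in $\sigma$, which does not become small when $s\to0$. We cancel this term with a second virial functional. Combining energy and virial functionals is a known device; see, for example, Ref. [13].

**Lemma 2.** *Fix $M_->0$, and suppose that $M\ge M_-$, $0<\mu\le\min\{1,1/M\}$, and $\Delta\le\mu$. Let $V$ be the functional of Lemma 1 with*

$$\omega=\int_0^m\frac{\zeta\,dm'}{(\varphi+\mu)^2},\qquad \zeta=(4-2a^2)\varphi-2m\varphi'-2Ma(1-\varphi). \tag{19}$$

*Then, with $C$ depending only on $M_-$,*

$$|h-1|\le C\sqrt{\Delta/M},\qquad|\Gamma\Delta|\le C\sqrt{M\Delta},\qquad|\Gamma^2\Delta|\le CM,\qquad|\Gamma^2\Phi|\le C, \tag{20}$$

$$\left|h\,\Gamma\Delta-\tfrac12\mathcal HV\right|\le C\mu, \tag{21}$$

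$$\inf_{t_0}\sup_t|\rho(t)-\rho_M(t-t_0)|\le C\left(M\Delta^{1/2}+\Delta^{1/4}\right). \tag{22}$$

The proof is in Appendix B.

Let $3\le X\le\alpha\ln\ln Z$ and $\Lambda=e^X$, and let $T$ be as in Sec. IV. For $\gamma\ge-x_0-1$ with $|\gamma|\le X-2$, define a probability measure $Q$ by

$$\ln\frac{dQ}{dP}=\frac\gamma s\int_0^Th\,dW-\frac{\gamma^2}{2s^2}\int_0^Th^2d\tau. \tag{23}$$

The rate $h$ has a deterministic bound on $[0,T]$. So by Girsanov's theorem [12], $\tilde W=W-(\gamma/s)\int_0^{\tau\wedge T}h\,d\tau'$ is a Brownian motion under $Q$.

**Proposition 2.** *There are constants $p,C_1\ge1$, depending only on $M_0$ and $x_0$, with the following property. Let $\nu$ be small and $\Lambda^p\nu\le b\le\Lambda^{-p}$. Let $S$ be the event that $T=1$ and, for all $\tau\le1$,*

$$\Delta\le b,\qquad |h^2-1|\le C_1\sqrt b,\qquad\left|s\int_0^\tau h\,d\tilde W\right|\le\sqrt b,\qquad|\Phi-\gamma\tau|\le C_1X\sqrt b .$$

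*Then $Q(S^c)\le3\exp[-b/(\Lambda^ps^2)]$.*

*Proof.* We use the increasing cutoff $\mu(\tau)=b\Lambda^{-K(1-\tau)}$. The constant $K$ is chosen below, and $p$ is then taken large compared with $K$. Since $\Lambda\ge e^3$, fixed constants can be absorbed into powers of $\Lambda$. Note that $\mu(0)\ge\Lambda^{p-K}\nu\ge Z^{-\beta}$.

Let $T'$ be the first $\tau\le T$ at which $\Delta=\mu(\tau)$ or $|\Phi-\gamma\tau|=1$, with $T'=T$ if there is none. On $[0,T']$ we have $M_-\le M\le M_0\Lambda$, where $M_-$ is defined by $\Phi(M_-)=-x_0-2$. Lemma 2 therefore applies. Also $F\le C\Lambda<Z^{2\beta}$ and $|\Phi|<X$ there. Hence $T'=1$ unless one of the two new thresholds is reached.

Take $V$ from Lemma 2 with $\mu=\mu(\tau)$. By Appendix A, $V$, $\partial_\tau V$, $\Gamma V$, and $\Gamma^2V$ are bounded by $Z^{1/4}$ on $[0,T']$. Under $Q$, the functional $Y=\Delta-\gamma V/2Z$ obeys

$$dY=\left[\gamma\left(h\Gamma\Delta-\tfrac12\mathcal HV\right)+\tfrac12s^2\Gamma^2\Delta+O(Z^{-1/2})\right]d\tau+s\left(\Gamma\Delta-\frac{\gamma\,\Gamma V}{2Z}\right)d\tilde W,$$

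with $Y(0)=0$. By Eq. (21), the first drift term contributes at most

$$C\int_0^\tau X\mu\,d\tau'\le\frac CK\,\mu(\tau).$$

Here $C$ does not depend on $K$, and we choose $K=4C$. The other drift terms and the difference $Y-\Delta$ total $O(s^2\Lambda+Z^{-1/2})$. This is at most $\mu(0)/4$ for large $p$ and small $\nu$.

Thus $\Delta$ can reach $\mu(\tau)$ only if the martingale part of $Y$ reaches $\mu(0)/2$. By Eq. (20), its quadratic variation is at most $Cs^2\Lambda b$. By Eq. (16), this event has probability at most

$$\exp\left[-\frac{b}{C\Lambda^{2K+1}s^2}\right].$$

Next,

$$d\Phi=\left(\gamma h^2+\tfrac12s^2\Gamma^2\Phi\right)d\tau+s\,h\,d\tilde W,$$

and $|h^2-1|\le C\sqrt b$ on $[0,T']$. Outside an event of probability $2\exp(-b/Cs^2)$, the martingale in this equation stays within $\sqrt b$ of zero. In that case $|\Phi-\gamma\tau|\le C_1X\sqrt b$, which is less than 1 for large $p$. So neither threshold is reached outside the exceptional events, and the proposition follows. ∎

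### B. Proof of Theorem 2

Put $X=|x|+3$ and $c=1/(50p)$. For small $\nu$ the assumptions imply

$$\Lambda^p\le\nu^{-1/40},\qquad X\le\ln(1/\nu),\qquad Z^{-1/s^2}\le e^{-X^2/s^2}.$$

They also give $X\le\alpha'\ln\ln Z$ for a fixed $\alpha'\in(\alpha,3/2)$. We use the preceding results with $\alpha'$ in place of $\alpha$.

*Upper bound in (i).* For $x\ne0$ we have $A_x\subset B_{|x|}$. Theorem 1 gives $s^2\ln P(A_x)\le-x^2/2+CX^2\nu$. For $x=0$ this bound is trivial.

*Lower bound in (i).* Take $b=\Lambda^p\nu\le\nu^{39/40}$ and $\gamma=x\pm C_1X\sqrt b$, with the plus sign for $x\ge0$ and the minus sign otherwise. Then $S\subset A_x$, and $Q(S)\ge1-3e^{-1/\nu}\ge1/2$. On $S$,

$$s^2\ln\frac{dQ}{dP}=\gamma s\int_0^1h\,d\tilde W+\frac{\gamma^2}{2}\int_0^1h^2d\tau\le\frac{x^2}{2}+CX^2\sqrt b .$$

Therefore $s^2\ln P(A_x)\ge-x^2/2-CX^2\sqrt b-s^2\ln2$. The errors in both bounds are smaller than $\nu^{2/5}$, which proves Eq. (6).

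*Part (ii).* Now take $\gamma=x$ and $b=\nu^{1/4}$. On $A'=A_x\cap\mathcal G\cap B_X^c$ we have $T=1$ and $x\,\Phi(M(1))\ge x^2$. Equations (17) and (23) then give

$$s^2\ln\frac{dQ}{dP}\ge x^2-\lambda|x|s^2-\frac{\lambda x^2}{2}\ge\frac{x^2}{2}-CX^2\nu\quad\text{on }A'.$$

Combining this with Proposition 2, we obtain

$$P(A'\cap S^c)\le3\exp\left[-\frac{x^2/2-CX^2\nu+\nu^{11/40}}{s^2}\right].$$

By Theorem 1 and Proposition 1, $P(B_X)+P(\mathcal G^c)\le4\exp[-(x^2/2+4)/s^2]$.

We add these bounds and divide by the lower bound on $P(A_x)$. Since $11/40<1/3<2/5$, the result is $P(S^c\mid A_x)\le\exp(-\nu^{1/3}/s^2)$ for small $\nu$. On $S$, the three conclusions of (ii) follow from Proposition 2 and Eq. (22), using $M\le M_0\Lambda$. ∎

## VI. Discussion

### A. Why distortion cannot make the tail heavier

At a given mass, the instantaneous gain rate $\int|u|^4dt$ can be arbitrarily large. Its mean square over a long distance cannot.

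Consider any $H^3$ solution of Eq. (2) with $s=0$, and measure distance by $z'=Z\tau$. For fixed $\mu$, the functional $V$ with the weight (13) stays bounded. Averaging Eq. (14), using Eq. (15), and letting $\mu\to0$ gives

$$\limsup_{Z\to\infty}\frac1Z\int_0^Z\left(\int|u|^4dt\right)^2dz'\le(M-\tanh M)^2. \tag{24}$$

The solitary wave attains equality. The averaged quantity is exactly the diffusion coefficient of the mass, up to the factor $s^2$. So no excitation of internal modes, emission of radiation, or splitting of the pulse increases that coefficient on average.

The weight has a simple meaning. At $\mu=0$, the map $t\mapsto\omega(m(t))$ is the monotone transport of the intensity onto that of the solitary wave, and $y$ is its Jacobian. Transport onto the extremal profile is a known route to sharp Gagliardo–Nirenberg inequalities [14]. Here it supplies the weight in a dynamical identity.

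### B. Limits of the results

Theorem 2 determines tail probabilities to exponential accuracy. It does not give the prefactor of the probability density.

The lower bound also stops short of the region where the adiabatic density turns upward, which is $\ln(\eta_m/\delta\eta)\gtrsim s^{-2}\ln^2(1/s)$ for small $s$. In that region, and at fixed $s$, we have proved only the upper bound of Theorem 1. Thus we establish the loglognormal form of the tail in the stated range, but not a pointwise divergence of the density. We make no claim about the limit $\delta\eta\to0$ at fixed $Z$, or about the derivative CQNLSE.

## VII. Conclusions

We studied the amplitude statistics of the CQNLSE with disorder in the cubic gain, without assuming that the field remains a solitary wave. A virial identity in the mass coordinate gave a loglognormal upper bound for every input pulse and every bounded disorder strength. For weak disorder and a solitary wave input we proved that its exponent is exact, uniformly into the flat-top regime. We also showed that these rare amplitudes are produced by slow amplification of a single solitary wave.

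## Appendix A: Stochastic calculus and bounds on the functionals

**Existence.** The Itô form of Eq. (2) has the additional drift $\frac38s^2\rho^2u$. All nonlinear terms are Lipschitz on bounded sets of the algebras $H^1(\mathbb R)$ and $H^3(\mathbb R)$. The existence theorem for stochastic evolution equations with Lipschitz coefficients [15], with truncation, gives a unique solution up to an explosion time.

The bound $\|\rho^ku\|_{H^3}\le C\|u\|_\infty^{2k}\|u\|_{H^3}$ shows that the $H^3$ norm cannot explode while the $H^1$ norm is bounded. Hence $u$ is an $H^1$-valued semimartingale, and Itô's formula applies to $C^2$ functionals on $H^1$.

The maps $u\mapsto m\in L^\infty$ and $u\mapsto j\in L^1$ are bounded and quadratic. Our weights are smooth near $\{|m|\le M/2\}$. So all the functionals used above are smooth away from $u=0$.

**The functional $F$.** We have

$$F=\int\left[|u_t|^2+\rho(\rho^2-2\rho+2)\right]dt,$$

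which is comparable to $\int(|u_t|^2+\rho+\rho^2+\rho^3)\,dt$. From $\Gamma\rho=\rho^2$ and $\Gamma j=\rho j$,

$$\Gamma\!\int|u_t|^2dt=\int\left(j^2+\tfrac34\rho_t^2\right)dt,\qquad \Gamma^2\!\int|u_t|^2dt=\int\rho\left(2j^2+3\rho_t^2\right)dt. \tag{A1}$$

Also $\Gamma\int\rho^kdt=k\int\rho^{k+1}dt$ and $j^2+\rho_t^2/4=\rho|u_t|^2$. It follows that

$$|\Gamma^kF|+|\Gamma^kE|\le C\|\rho\|_\infty^kF\qquad(k=1,2).$$

**The virial functionals.** We have

$$\Gamma M=\int\rho^2dt,\qquad \Gamma m=\tfrac12\int\operatorname{sgn}(t-t')\rho^2(t')\,dt' .$$

Applying $\Gamma$ again replaces $\rho^2$ by $2\rho^3$. Moreover, $\|\rho\|_\infty\le F$ and $\int|j|\,dt\le F$.

On $|m|\le M/2$, the derivatives of $\varphi$ of any fixed order in $(m,M)$ are bounded, and those of $\zeta$ are $O(1+M)$. The denominators in Eqs. (13) and (19) are at least $\mu$ and $\mu^2$, respectively. Hence, for either weight, $V$, $\partial_\mu V$, $V/N$, and the first two $\Gamma$-derivatives of $V$ and $V/N$ are bounded by

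$$C\,(F+\mu^{-1}+M+M^{-1})^\kappa$$

for an absolute constant $\kappa\ge1$.

We fix $\beta=1/(10\kappa)$. In Secs. IV and V, $F$ and $\mu^{-1}$ are at most $Z^{2\beta}$, while $M^{\pm1}$ and $d\mu/d\tau$ are bounded by powers of $\ln Z$. All the listed quantities, and $\partial_\tau V$, are therefore at most $Z^{1/4}$ for large $Z$.

## Appendix B: Proof of Lemma 2

Constants in this appendix depend only on $M_-$. By Eq. (9), $\|\sigma\|_\infty\le\|\sigma\|\le\sqrt\Delta\le1$, so $\rho\le2$. Also $N\ge M/C$ and $F\le CM$. Let $r$ be the distance from $m$ to the ends of $I$. Equation (8) and the concavity of $\varphi$ give

$$\varphi\ge C^{-1}\min\{1,r\}. \tag{B1}$$

**The function $\zeta$.** We have $L(m\varphi')=2(1-\varphi)$, $L(1-\varphi)=0$, and $\varphi'(\pm M/2)=\mp2a$. Hence $\zeta$ vanishes at the ends of $I$, and

$$L\zeta=4\varphi-2a^2 .$$

Since $|L\zeta|\le4$, the maximum principle gives $|\zeta|\le4\varphi$. Then $\zeta''=4(\zeta-L\zeta)$ is bounded, and interpolation gives $|\zeta'|\le C$. In particular, $\|\zeta\|\le C\sqrt M$.

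**Expansion of $\Gamma\Delta$.** By Eq. (A1) and $\Gamma N=a^2\int\rho\,dm$,

$$\Gamma\Delta=\int j^2dt+\int\left(\tfrac34\rho\rho'^2+3\rho^3-4\rho^2+a^2\rho\right)dm .$$

The first integral is at most $2\Delta$. The second vanishes at $\rho=\varphi$, because $\Delta$ is minimal at the solitary wave. Its first variation there is

$$-\tfrac34\varphi'^2-\tfrac32\varphi\varphi''+9\varphi^2-8\varphi+a^2=4\varphi-2a^2=L\zeta ,$$

where we used $\varphi''=4(\varphi-1)$ and $\varphi'^2=4(\varphi^2-2\varphi+a^2)$. The remainder is

$$\int\left[\tfrac34\left(\rho\sigma'^2+2\varphi'\sigma\sigma'\right)+(9\varphi-4+3\sigma)\sigma^2\right]dm=O(\Delta).$$

Therefore

$$\Gamma\Delta=\langle\sigma,\zeta\rangle+O(\Delta). \tag{B2}$$

**Proof of Eq. (20).** The first bound follows from $h-1=\langle\sigma,\varphi\rangle/N$ and $\|\varphi\|^2=N$. The second follows from Eq. (B2). For the third, $|\Gamma^2E|\le CM$ by Appendix A, and

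$$\Gamma^2N=2a\operatorname{sech}^2\!M\left(\int\rho\,dm\right)^2+2a^2\int\rho^2dm\le CM .$$

The fourth follows from Eq. (11).

**Proof of Eq. (21).** Put $q=(\sigma-\mu)/(\varphi+\mu)$, so that $\omega'\rho^2=\zeta(1+q)^2$. Lemma 1 gives

$$\tfrac12\mathcal HV-\langle\sigma,\zeta\rangle=\langle\sigma,\zeta q(2+q)\rangle. \tag{B3}$$

We have $|\sigma|\le2\|\sigma\|\min\{1,\sqrt r\}\le C\sqrt{\mu\varphi}$, and hence $|q|\le C$. Hardy's inequality $\int\sigma^2r^{-2}dm\le4\int\sigma'^2dm$, together with Eq. (B1), yields

$$\int q^2dm\le2\int\frac{\sigma^2}{\varphi^2}\,dm+2\int\frac{\mu^2\,dm}{(\varphi+\mu)^2}\le C(\Delta+\mu+\mu^2M)\le C\mu .$$

Since $(\varphi+\mu)q'=\sigma'-q\varphi'$ and $|\zeta|\le4\varphi$, both $\zeta q(2+q)$ and its derivative are bounded pointwise by $C(|q|+|\sigma'|)$. Thus $\|\zeta q(2+q)\|\le C\sqrt\mu$, and the right side of Eq. (B3) is $O(\mu)$. Combining this with Eq. (B2) and $|h-1|\,|\Gamma\Delta|\le C\Delta$ proves Eq. (21).

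**Proof of Eq. (22).** The case $\Delta=0$ follows from Sec. III A, so let $\Delta>0$. Choose $t_0$ with $m(t_0)=0$. Let $m_*$ solve $\partial_tm_*=\varphi(m_*)$ with $m_*(t_0)=0$, so that $\varphi(m_*(t))=\rho_M(t-t_0)$.

We have $m_t=\varphi(m)+\sigma$, and $\varphi$ decreases with $|m|$. Hence

$$|m-m_*|\le\sqrt\Delta\,|t-t_0| .$$

By Eq. (B1), at $|t-t_0|=CM+\Delta^{-1/4}$ the function $m_*$ is within $C\Delta^{1/4}$ of an end of $I$. Both $m$ and $m_*$ are monotone and lie in $\bar I$. It follows that $|m-m_*|\le C(M\Delta^{1/2}+\Delta^{1/4})$ for all $t$. Finally, $|\rho(t)-\rho_M(t-t_0)|\le|\sigma|+2|m-m_*|$. ∎
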